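\documentclass{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathcal F}
\newcommand{\ii}{{\bf i}}
\newcommand{\jj}{{\bf j}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Top}{\operatorname{top}}
\numberwithin{equation}{section}

\begin{document}

\title[Continuous crystals for arbitrary Coxeter groups]{Continuous crystals and Duistermaat-Heckman measures for arbitrary Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biane, Bougerol and O'Connell constructed a closed family of highest weight continuous crystals for each finite Coxeter group, and left the infinite case open. We construct such a family for every Coxeter group, and we determine exactly which real Cartan matrices admit one. The Demazure-Littelmann modules are parametrized by convex polytopes, and their Duistermaat-Heckman measures are given by divided differences. Tensor products obey a Littlewood-Richardson rule and form a coboundary category. The main tool is a convexity property of products of Pitman transforms.
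\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
Continuous crystals were introduced by Biane, Bougerol and O'Connell in \cite{bbo2}, following \cite{bbo}. They are analogues of Kashiwara's crystals in which the root operators have real exponents, so that no invariant lattice is needed. For a finite Coxeter group, it is proved in \cite{bbo2} that a continuous version of Littelmann's path model gives a closed family of highest weight crystals. The construction rests on the longest element and on the classification of finite Coxeter groups. Its extension to infinite groups is posed there as an open problem, in the introduction and after Definition 3.10.

In this paper we solve this problem. Let $a_{ij}=\alpha_i^\vee(\alpha_j)$ be the real Cartan matrix of the simple roots and coroots. We show that a closed family exists as soon as, for all $i\ne j$,
\begin{equation}\tag{V}\label{V}
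\begin{gathered}
\text{either } a_{ij}=a_{ji}=0,\text{ or } a_{ij},a_{ji}<0 \text{ and}\\
a_{ij}a_{ji}\in\{4\cos^2(\pi/m);\ m=3,4,\dots\}\cup[4,\infty).
\end{gathered}
\end{equation}
This is Vinberg's condition for linear Coxeter groups \cite{vin}. It covers every Coxeter group, and it requires neither integrality nor symmetrizability. When the roots and the coroots are linearly independent, it is also necessary.

For integer matrices the discrete theory is due to Kashiwara \cite{kash} and Littelmann \cite{lit,lit2} in the symmetrizable case, and to Joseph in general, see \cite{jos}. Bougerol and Defosseux \cite{bd} have studied continuous string parameters for the affine group of type $A_1^{(1)}$. We use two external results from Kac-Moody theory, both for simply laced algebras only: the existence of integrable highest weight modules, and Littelmann's isomorphism theorem.

We pass from real matrices to simply laced ones by unfolding. This device goes back to Lusztig \cite{lus} and is used in \cite{bbo2}; see also \cite{dt} and, for arbitrary Coxeter groups, \cite[Section 5]{weg}. To reach all the matrices in (\ref{V}) we unfold onto an infinite weighted tree, and observe that each computation only involves a finite ball. The idea of expressing piecewise linear maps through matrix coefficients comes from \cite{bz} and \cite{bbo}.

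\subsection{}
Section 2 contains the definitions and the main result, theorem \ref{main}. In section 3 we prove that products of Pitman transforms are convex and monotone (theorem \ref{convex}). This takes over the role of the longest element. In section 4 we deduce the highest weight property of the Littelmann modules and their independence of the dominant path, which gives the closed family. Theorem \ref{cone} describes the string cone of any word by explicit convex inequalities. For integer matrices it shows that Kashiwara's realizations of $B(\infty)$ are polyhedral for every Kac-Moody algebra (corollary \ref{km}). This was proved in finite type in \cite{bz}, and for general Kac-Moody algebras in \cite{jos} under the hypothesis that there are no ``false trails''; for string cones in the symmetrizable case see \cite{lit2}.

In section 5 we construct Kashiwara's involution and use it, as Kamnitzer and Tingley \cite{kt} did for discrete crystals, to prove that the tensor product is commutative (theorem \ref{LR}). The cactus relation of \cite{hk}, due to Savage \cite{sav} for symmetrizable Kac-Moody algebras, is proved in the appendix. In section 6 we compute the Duistermaat-Heckman measure of every Demazure-Littelmann module (theorem \ref{DH}). The results of \cite{bbo2} on Brownian motion rely on an invariant Euclidean structure, and we do not extend them.

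\section{Continuous crystals}
In this section we fix the notation, state the main theorem and prove its easy half.

\subsection{Realizations}
Let $I$ be a finite set and $V$ a finite dimensional real vector space. Let $\alpha_i\in V$ and $\alpha_i^\vee\in V^\vee$, $i\in I$, satisfy $\alpha_i^\vee(\alpha_i)=2$. For $\lambda\in V$ we write $\lambda_i=\alpha_i^\vee(\lambda)$ and $s_i\lambda=\lambda-\lambda_i\alpha_i$. Let $\bar C=\{\lambda;\ \lambda_i\ge0\text{ for all }i\}$.

Under (\ref{V}), put $m_{ij}=m$ if $a_{ij}a_{ji}=4\cos^2(\pi/m)$ with $m\geq2$, and $m_{ij}=\infty$ if $a_{ij}a_{ji}\ge4$. The $s_i$ then realize the Coxeter group $W$ with matrix $(m_{ij})$. Every Coxeter group occurs, and every matrix can be realized with linearly independent roots and coroots. We also use the \emph{coordinate realization}, where $V=\R^I$, the $\alpha_i^\vee$ are the coordinates and $\alpha_j=(a_{ij})_i$. The matrix is \emph{simply laced} if it is symmetric with off-diagonal entries $0$ or $-1$.

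\subsection{Closed families}
The following definitions are from \cite{bbo2}. A \emph{normal continuous crystal} is a set $B$ with maps $wt:B\to V$, $\eps_i,\varphi_i:B\to\R_+$ and $e_i^r:B\to B\cup\{{\bf 0}\}$, $r\in\R$. One requires that $\varphi_i-\eps_i=\alpha_i^\vee\circ wt$, that $e_i^0=id$, and that $e_i^rb\ne{\bf 0}$ exactly when $-\varphi_i(b)\le r\le\eps_i(b)$, in which case
$$wt(e_i^rb)=wt(b)+r\alpha_i,\qquad \eps_i(e_i^rb)=\eps_i(b)-r,\qquad e_i^se_i^rb=e_i^{s+r}b .$$
Let $f_i^r=e_i^{-r}$, and let $\FF(b)$ be the set of nonzero images of $b$ under products of the $f_i^r$, $r\ge0$. The crystal has \emph{highest weight} $\lambda$ if $B=\FF(b_\lambda)$, where $wt(b_\lambda)=\lambda$ and all $\eps_i(b_\lambda)$ vanish. In a tensor product the weights add and, with $\delta=\varphi_i(b_1)-\eps_i(b_2)$,
\begin{gather*}
\eps_i(b_1\otimes b_2)=\eps_i(b_1)+\delta^-,\\
e_i^r(b_1\otimes b_2)=e_i^{\max(r,-\delta)-\delta^-}b_1\otimes e_i^{\min(r,-\delta)+\delta^+}b_2.
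\end{gather*}
A family $B(\lambda)$, $\lambda\in\bar C$, of normal crystals of highest weight $\lambda$ is \emph{closed} if $\FF(b_\lambda\otimes b_\mu)$ is a crystal isomorphic to $B(\lambda+\mu)$ for all $\lambda,\mu$.

\begin{theorem}\label{main}
(i) If (\ref{V}) holds, there exists a closed family of highest weight normal continuous crystals.

(ii) Suppose that the $\alpha_i$, and also the $\alpha_i^\vee$, are linearly independent. If a normal continuous crystal of highest weight $\lambda$ exists for each $\lambda\in\bar C$, then (\ref{V}) holds. Thus a closed family exists if and only if (\ref{V}) holds, and it is then unique up to isomorphism.
\end{theorem}

Part (i) is proved in section \ref{sec-indep}. The uniqueness of a closed family, when one exists, is \cite[Theorem 2.6]{bbo2}.

\begin{proof}[Proof of the necessity of (\ref{V})]
This is the usual computation in rank two. The weights of a normal crystal of highest weight $\lambda$ are stable under the $s_i$, and they lie in $\lambda-\sum\R_+\alpha_i$. Let $i\ne j$ and choose $\lambda\in\bar C$ with $\lambda_i=1$, $\lambda_j=0$. Since $s_js_i\lambda=\lambda-\alpha_i+a_{ji}\alpha_j$, we have $a_{ji}\le0$. If $a_{ij}=0$, then $(s_js_i)^2\lambda=\lambda-a_{ji}\alpha_j$, so $a_{ji}=0$. Finally let $a_{ij}a_{ji}=4\cos^2\theta$ with $0<\theta<\pi/2$, and $u_k=\sin k\theta/\sin\theta$. By induction,
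$$(s_js_i)^k\lambda=\lambda-u_k^2\alpha_i-\frac{|a_{ji}|}{2\cos\theta}\,u_ku_{k+1}\alpha_j .$$
Let $m$ be the least integer with $m\theta\ge\pi$. Then $u_{m-1}>0\ge u_m$, which forces $u_m=0$ and $\theta=\pi/m$.
\end{proof}

From now on we assume (\ref{V}), and we make no assumption of linear independence.

\subsection{Path operators}
Let $C_T^0(V)$ be the space of continuous paths $\eta:[0,T]\to V$ with $\eta(0)=0$. Put $wt(\eta)=\eta(T)$ and $\eps_i(\eta)=-\min_t\alpha_i^\vee\eta(t)$. The path is \emph{dominant} if all $\eps_i(\eta)$ vanish. The \emph{partial Pitman transform} with letter $i$ and \emph{level} $c\ge0$ is
$$\PP_i^c\eta(t)=\eta(t)+y(t)\alpha_i,\qquad y(t)=\Bigl(-c-\min_{u\le t}\alpha_i^\vee\eta(u)\Bigr)^+ .$$
Its \emph{mass} on $\eta$ is $y(T)=(\eps_i(\eta)-c)^+$. The Pitman transform is $\PP_i=\PP_i^0$.

Let $\kappa\eta(t)=\eta(T-t)-\eta(T)$. The root operators of \cite{bbo2} are $e_i^r\eta=\PP_i^{\eps_i(\eta)-r}\eta$ for $0\le r\le\eps_i(\eta)$, and $f_i^r=\kappa e_i^r\kappa$. Thus
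\begin{equation}\label{crit}
\begin{gathered}
\PP_i^c\eta=\eta'\text{ with mass }x\quad\text{if and only if}\\
\eta=f_i^x\eta'\text{ and }\eps_i(\eta')\le c,\text{ with equality when }x>0 .
\end{gathered}
\end{equation}
These operators make $C_T^0(V)$ a normal crystal, and the concatenation $\eta_1\otimes\eta_2\mapsto\eta_1\star\eta_2$ is a crystal isomorphism \cite[Proposition 3.9, Theorem 4.11]{bbo2}. Both facts concern one root at a time. Directly from the definition,
\begin{equation}\label{concat}
\PP_i^c(\eta_1\star\eta_2)=\PP_i^c\eta_1\star\PP_i^{c'}\eta_2,\qquad c'=\max(c,\eps_i(\eta_1))+\alpha_i^\vee\eta_1(T)\geq 0.
\end{equation}
For a word $\ii=(i_1,\dots,i_p)$ let $\PP_\ii=\PP_{i_1}\cdots\PP_{i_p}$. The $\PP_i$ are idempotent and satisfy the braid relations of $W$ (\cite{bbo}, \cite[Theorem 3.6]{bbo2}). Hence $\PP_\ii=\PP_w$ depends only on $w$ when $\ii$ is a reduced word for $w$, and every $\PP_\ii$ equals some $\PP_w$.

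\section{Convexity of the Pitman transforms}
In this section we introduce a discrete version of the path model, reduce it to the simply laced case, and prove the convexity theorem.

\subsection{Discrete paths}
A \emph{discrete path} on a word $\jj=(j_1,\dots,j_N)$ is a vector $g\in\R^N$. One should think of $g_n$ as the value of $\alpha_{j_n}^\vee$ at time $n$. Let $\eps_i(g)=\max(0,\max_{j_n=i}(-g_n))$, and call $g$ dominant if $g\ge0$. Define a linear bijection $\sigma$ of $\R^N$ by
$$\sigma_n(z)=z_n+\sum_{l<n}a_{j_nj_l}z_l .$$
The word on which $\sigma$ depends will be clear from the context. The $\sigma_n$ are Kashiwara's functions on a product of elementary crystals \cite{kash,nz}.

For $c\in\R$ put $y_0=0$, and
$$y_n=\max(y_{n-1},-g_n-c)\ \text{ if }j_n=i,\qquad y_n=y_{n-1}\ \text{ otherwise}.$$
Let $m_n=y_n-y_{n-1}$ and $\PP_i^cg=g+\sigma(m)$, that is,
\begin{equation}\label{discP}
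(\PP_i^cg)_n=\begin{cases}g_n+y_{n-1}+y_n&\text{if }j_n=i,\\ g_n+a_{j_ni}\,y_n&\text{if }j_n\ne i.\end{cases}
\end{equation}
We call $m$ the \emph{mass vector} and $y_N$ the mass. These operators commute with truncation to the first $n$ entries.

\begin{lemma}\label{finite}
Let $c_i\ge0$, $i\in I$. If we apply $\PP_{j_1}^{c_{j_1}},\dots,\PP_{j_N}^{c_{j_N}}$ in this order to a discrete path on $\jj$, the result satisfies $\eps_i\le c_i$ for all $i$.
\end{lemma}
\begin{proof}
Suppose that $g_l\ge-c_{j_l}$ for $l<n$. The $n$th operator has $y_{n-1}=0$, so it leaves these entries unchanged. It replaces $g_n$ by $g_n+y_n\ge-c_{j_n}$.
\end{proof}

A \emph{raising} is a finite sequence of operators $\PP_i^c$ with levels $c\ge0$, called its steps, listed in the order in which they are applied. It acts on continuous and on discrete paths. For $l\in I$, its \emph{mass function} $M_l$ on a given path is the sum of the functions $y$ over the steps with letter $l$. The path and the mass functions determine the result of the raising.

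The $\nu$th \emph{sampling} of $\eta\in C_T^0(V)$ is the discrete path $g_n=\alpha_{j_n}^\vee\eta(t_n)$, where $\jj$ consists of $\nu$ copies of a list of $I$, and $t_n=rT/\nu$ on the $r$th copy.

\begin{lemma}\label{sample}
The masses of the steps of a raising on the $\nu$th sampling of $\eta$ converge to their masses on $\eta$ as $\nu\to\infty$.
\end{lemma}
\begin{proof}
Suppose that discrete paths $g$ on these words satisfy $\max_n|g_n-\alpha_{j_n}^\vee\eta(t_n)|\to0$, and apply $\PP_i^c$ to $g$ and to $\eta$. By uniform continuity, and because $y(0)=0$, both $y_n-y(t_n)$ and $y_{n-1}-y(t_n)$ tend to $0$ uniformly in $n$. By (\ref{discP}), the hypothesis then holds for $\PP_i^cg$ and $\PP_i^c\eta$. We conclude by induction.
\end{proof}

\subsection{A symmetric array}\label{sec-array}
Let $\ii,\jj$ be words of lengths $p,N$. An \emph{array} is a family of numbers $m(k,n)\ge0$, $k\le p$, $n\le N$, which vanish unless $i_k=j_n$. When $i_k=j_n$, put
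$$D(k,n)=\sum_{k'<k}m(k',n)+\sum_{n'<n}m(k,n')+\sum_{k'<k,\,n'<n}a_{i_ki_{k'}}m(k',n').$$
This expression is symmetric in the two words, since $a_{i_ki_{k'}}=a_{j_nj_{n'}}$ in every nonzero term. For $h\in\R^p$ and $g\in\R^N$, define an array recursively by
\begin{equation}\label{array}
m(k,n)=\bigl(-h_k-g_n-D(k,n)\bigr)^+\qquad(i_k=j_n).
\end{equation}
By the definition of $\PP_i^c$, its rows are the mass vectors of $\PP_{i_1}^{h_1},\dots,\PP_{i_p}^{h_p}$ applied in turn to $g$. By symmetry, its columns are the mass vectors of $\PP_{j_1}^{g_1},\dots,\PP_{j_N}^{g_N}$ applied in turn to $h$.

\subsection{Unfolding}
\begin{lemma}\label{tree}
Let $l\in I$. There is a locally finite tree with labels $\ell(v)\in I$ and weights $\omega(v)>0$, and a vertex $o$ with $\ell(o)=l$ and $\omega(o)=1$, such that neighbours have different labels and
\begin{equation}\label{harm}
\sum_{v'\sim v,\ \ell(v')=j}\omega(v')=-a_{\ell(v)j}\,\omega(v)\qquad\text{for all }v\text{ and all }j\ne\ell(v).
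\end{equation}
\end{lemma}
\begin{proof}
Suppose that $a_{ij}<0$. Let $\gamma=\sqrt{a_{ij}a_{ji}}$, $u_0=0$, $u_1=1$ and $u_{n+1}=\gamma u_n-u_{n-1}$. By (\ref{V}), $u_n>0$ for $1\le n<m_{ij}$, and $u_{m_{ij}}=0$ if $m_{ij}$ is finite. Consider the chain with vertices $1\le n<m_{ij}$. Give an odd vertex $n$ the label $i$ and the weight $u_n$, and an even one the label $j$ and the weight $|a_{ij}|u_n/\gamma$. This chain satisfies (\ref{harm}) for the pair of labels $i,j$.

Start from $o$. Whenever a vertex $v$ of label $i$ has no neighbour of label $j$, and $a_{ij}<0$, attach a new copy of this chain at $v$ by its first vertex, with weights multiplied by $\omega(v)$. Repeat with the new vertices. In the union, every vertex of label $i$ lies on exactly one chain with labels $i,j$ for each $j$ with $a_{ij}<0$.
\end{proof}

Fix $p$ and let $\Gamma$ be the ball of radius $p$ around $o$. It is the Dynkin diagram of a simply laced matrix, which we take in its coordinate realization. The \emph{$i$-heights} of a path are the function $\alpha_i^\vee\eta$ in the continuous case, and the entries with letter $i$ in the discrete case. The \emph{lift} of a path to $\Gamma$ is the path whose $v$-heights are $\omega(v)$ times its $\ell(v)$-heights. For a discrete path, each letter $j_n$ is replaced here by a list of the vertices of $\Gamma$ with label $j_n$.

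Besides $\PP_i^c$ we shall lift, for continuous paths and $c\ge0$, the operators
$$\bar e_i^{\,c}\eta=e_i^{\min(c,\eps_i(\eta))}\eta,\qquad \bar f_i^{\,c}=\kappa\bar e_i^{\,c}\kappa ,$$
which are continuous in $(c,\eta)$. Each of these operators $O_i^c$ adds $y\alpha_i$ to the path, in the sense of (\ref{discP}) if the path is discrete. The function $y$ depends only on $c$ and the $i$-heights, and is positively homogeneous in these data. The lift of $O_i^c$ is the product of the $O_v^{\omega(v)c}$ over the $v\in\Gamma$ with label $i$.

\begin{lemma}\label{local}
Apply $p$ such operators to a path, and their lifts to its lift. After $k$ of them, the $v$-heights are $\omega(v)$ times the $\ell(v)$-heights for all $v$ within distance $p-k$ of $o$. In particular, each factor at $o$ has the same function $y$ as the operator which it lifts.
\end{lemma}
\begin{proof}
We argue by induction on $k$. Let the $k$th operator have letter $i$ and function $y$. The vertices of label $i$ are pairwise non adjacent, so the factors of the lift do not change each other's heights. Hence the factor at $v'$ has the function $\omega(v')y$ if $v'$ is within distance $p-k+1$ of $o$. Let $v$ be within distance $p-k$. If $\ell(v)=i$, the claim follows by homogeneity. Otherwise the $v$-heights change by $-\sum\omega(v')y$, summed over the neighbours of label $i$. This equals $\omega(v)a_{\ell(v)i}\,y$ by (\ref{harm}).
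\end{proof}

\subsection{The convexity theorem}
\begin{theorem}\label{convex}
Fix a word $\ii$ and consider the raising $\PP_{i_1}^{c_1},\dots,\PP_{i_p}^{c_p}$.

(i) On discrete paths $g$ on a fixed word, each value of each mass function is the maximum of finitely many linear forms in $(g,c)$ with nonpositive coefficients.

(ii) On continuous paths $\eta$, each value of each mass function is convex in $(\eta,c)$ and nonincreasing in every $c_k$.
\end{theorem}
\begin{proof}
By truncation it is enough to consider the final value of $M_l$. Part (ii) follows from (i) and lemma \ref{sample}. In (i) we may assume, by lemma \ref{local}, that the matrix is simply laced, since lifting multiplies entries and levels by positive constants.

Consider the Kac-Moody algebra of this matrix, and its irreducible module whose highest weight is the $l$th fundamental weight. This module is integrable \cite[Chapters 3 and 10]{kac}. Let $v$ be a highest weight vector, and $v^*$ the linear form giving the coefficient of $v$ in the weight decomposition. Let $X_i(q)$ and $Y_i(u)$ be the one parameter groups generated by the raising and lowering Chevalley generators. Let $H_i(z)$ act by $z^{\mu_i}$ on the weight space $\mu$. Then $X_j$ commutes with $Y_i$ for $i\ne j$, we have $X_j(q)H_i(z)=H_i(z)X_j(qz^{-a_{ij}})$, and a computation in $SL_2$ gives
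$$X_i(q)Y_i(u)=Y_i\Bigl(\frac u{1+qu}\Bigr)H_i(1+qu)X_i\Bigl(\frac q{1+qu}\Bigr).$$
Put $X(q)=X_{j_N}(q_N)\cdots X_{j_1}(q_1)$. For positive $q_n$ and $u$, induction on $N$ gives
\begin{equation}\label{geom}
X(q)Y_i(u)=Y_i(u/z_N)H_i(z_N)X(q'),
\end{equation}
where
$$z_n=1+u\sum_{n'\le n,\ j_{n'}=i}q_{n'},\qquad
q_n'=\begin{cases}q_n/(z_{n-1}z_n)&\text{if }j_n=i,\\ q_nz_n^{-a_{ij_n}}&\text{if }j_n\ne i.\end{cases}$$
Suppose that $-\delta\log q_n\to g_n$ and $-\delta\log u\to c$ as $\delta\to0_+$. Then $\delta\log z_n\to y_n$, and $-\delta\log q'\to\PP_i^cg$ by (\ref{discP}).

The function
$$\Delta(q,u)=v^*\bigl(X(q)Y_{i_1}(u_1)\cdots Y_{i_p}(u_p)v\bigr)$$
is a polynomial, because the Chevalley generators are locally nilpotent. Apply (\ref{geom}) $p$ times, and let $z^{(k)}$ be the value of $z_N$ at the $k$th time. Since $X(q)v=v$ and $v^*Y_i(u)=v^*$, we get $\Delta=\prod_{i_k=l}z^{(k)}$. Therefore the final value of $M_l$ is
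$$\lim_{\delta\to0_+}\delta\log\Delta(e^{-g/\delta},e^{-c/\delta}).$$
To each monomial $q^\beta u^{\beta'}$ of $\Delta$ attach the form $-\langle\beta,g\rangle-\langle\beta',c\rangle$. On the dense set where these forms take distinct values, one monomial dominates and the limit is the largest form. By continuity this holds everywhere.
\end{proof}

\subsection{The top of a path}
A continuous or discrete path is \emph{tame} if some raising makes it dominant. We say that a raising $R$ \emph{contains} $R_0$ if $R_0$ is obtained from $R$ by deleting steps and increasing levels.

\begin{cor}\label{top}
Suppose that $R_0$ makes $\eta$ dominant, and let $R$ be any raising. The mass functions of $R$ on $\eta$ are at most those of $R_0$. They are equal if $R$ makes $\eta$ dominant, and also if $R$ contains $R_0$.
\end{cor}
\begin{proof}
A step with a large enough level does nothing. By theorem \ref{convex}, deleting a step or increasing its level thus cannot increase the mass functions. The raising ``$R_0$, then $R$'' has the same mass functions on $\eta$ as $R_0$, and it contains $R$. This proves the inequality. If $R$ makes $\eta$ dominant, we can exchange $R$ and $R_0$. If $R$ contains $R_0$, the reverse inequality follows from the first remark.
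\end{proof}

Hence a tame path $\eta$ can be raised to only one dominant path, which we denote by $\Top\eta$. For any raising $R$, the path $R\eta$ is tame with the same top, since ``$R$, then $R_0$'' contains $R_0$. By lemma \ref{finite}, every discrete path is tame, and $\Top$ is continuous on $\R^N$.

\section{Littelmann modules and their parametrization}
In this section we construct the closed family, then we describe it by polytopes.

\subsection{Demazure-Littelmann modules}
For a dominant $\pi\in C_T^0(V)$, let $L_\pi$ be the set of tame paths with top $\pi$, and let
$$L_\pi^\ii=\{\eta\in C_T^0(V);\ \PP_\ii\eta=\pi\}.$$
When $\ii$ is a reduced word for $w$, this is the set $L_\pi^w$ of \cite[Definition 3.10]{bbo2}.

\begin{theorem}\label{dem}
(i) $L_\pi^\ii$ is the set of nonzero paths $f_{i_p}^{x_p}\cdots f_{i_1}^{x_1}\pi$, $x\in\R_+^p$. In particular $L_\pi^w$ increases with $w$ in the Bruhat order.

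(ii) Let $\eta\in L_\pi^\ii$ and $e_j^r\eta\ne{\bf 0}$. If $r\ge0$, or if $\eps_j(\eta)>0$, then $e_j^r\eta\in L_\pi^\ii$.

(iii) $L_\pi=\bigcup_wL_\pi^w$ is a normal continuous crystal of highest weight $\pi(T)$.
\end{theorem}
\begin{proof}
By (\ref{crit}), the elements of $L_\pi^\ii$ have the stated form. Conversely, a path of this form is taken to $\pi$ by a raising with letters $i_p,\dots,i_1$. Both $\PP_\ii$ and $\PP_\ii\PP_j^c$ contain this raising. Corollary \ref{top} gives (i), and (ii) for $r\ge0$.

Suppose that $c_0=\eps_j(\eta)>0$, and let $\zeta=f_j^{\varphi_j(\eta)}\eta$. The nonzero $e_j^r\eta$ are the paths $\PP_j^c\zeta$, $c\ge0$. The mass functions of $\PP_\ii\PP_j^c$ on $\zeta$ are convex and nonincreasing in $c$. They agree at $c=0$ and $c=c_0$ by corollary \ref{top}, so they are constant. This proves (ii).

Finally $L_\pi\cup\{{\bf 0}\}$ is stable under all root operators, since raisings preserve the top. By (\ref{crit}) we have $L_\pi=\FF(\pi)$, and (iii) follows from (i).
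\end{proof}

\subsection{Independence of the path. Proof of theorem \ref{main}}\label{sec-indep}
We use Littelmann's isomorphism theorem \cite[Theorem 7.1]{lit} in the following form. For a symmetrizable Kac-Moody algebra, let $\pi,\pi'$ be dominant piecewise linear paths with rational vertices which end at the same integral weight. Then a product of operators $e_i^1,f_i^1$ vanishes on $\pi$ if and only if it vanishes on $\pi'$.

\begin{theorem}\label{indep}
If $\pi$ and $\pi'$ are dominant and $\pi(T)=\pi'(T)$, there is a unique crystal isomorphism $L_\pi\to L_{\pi'}$. It sends $\pi$ to $\pi'$.
\end{theorem}
\begin{proof}
We first show that, for each product $E$ of operators $\bar e_i^{\,c},\bar f_i^{\,c}$ and each $l\in I$,
\begin{equation}\label{sameeps}
\eps_l(E\pi)=\eps_l(E\pi').
\end{equation}
Suppose that the matrix is simply laced. Only the heights matter, so we may place the paths in the span of the fundamental weights of the Kac-Moody algebra. Let $\pi,\pi'$ be piecewise linear with rational vertices. After scaling, Littelmann's theorem shows that a product of operators $e_i^r$ with rational exponents vanishes on both paths or on neither. In the latter case the two images have the same $\eps_i$ and $\varphi_i$, since these are determined by the rational $r$ for which $e_i^r$ vanishes. These numbers are rational. By induction on the length of $E$, (\ref{sameeps}) holds for rational exponents. It extends to all $\pi,\pi'$ and all exponents by continuity.

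For a general matrix, apply lemma \ref{local} with $p$ the length of $E$. The lifts of $\pi$ and $\pi'$ are dominant and have the same endpoint, and the two sides of (\ref{sameeps}) are computed by $\eps_o$. This proves (\ref{sameeps}).

Now let $E$ be a product of operators $e_i^r$, $r\in\R$. By (\ref{sameeps}) and induction, $E\pi$ and $E\pi'$ are either both ${\bf 0}$, or have the same $wt,\eps_i,\varphi_i$. Suppose that $E\pi=E'\pi\ne{\bf 0}$, and let $E^{-1}$ be the reversed product with opposite exponents. Then $E^{-1}E'\pi=\pi$. Hence $E^{-1}E'\pi'$ is a dominant element of $L_{\pi'}$, so it is $\pi'$, and $E\pi'=E'\pi'$. By symmetry, $E\pi\mapsto E\pi'$ is a well defined isomorphism. Any isomorphism sends $\pi$ to $\pi'$, and is determined by this.
\end{proof}

Let $B(\lambda)=L_{\pi_\lambda}$, where $\pi_\lambda(t)=t\lambda/T$. Concatenation identifies $\FF(\pi_\lambda\otimes\pi_\mu)$ with $L_{\pi_\lambda\star\pi_\mu}$. By theorems \ref{dem} and \ref{indep}, this is a crystal isomorphic to $B(\lambda+\mu)$. The family is closed, and theorem \ref{main} is proved. \qed

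\begin{rem}
The maps $b\mapsto e_i^{-\alpha_i^\vee(wt(b))}b$ define an action of $W$ on $B(\lambda)$. Indeed each braid relation involves only a finite dihedral group, where it is \cite[Theorem 4.16]{bbo2}.
\end{rem}

\subsection{String parametrization}
\begin{definition}
Let $x,d\in\R_+^p$. The triple $(\ii,x,d)$ is a code of a continuous or discrete path if the raising $\PP_{i_p}^{d_p},\dots,\PP_{i_1}^{d_1}$ makes it dominant, with masses $x_p,\dots,x_1$.
\end{definition}

A path in $L_\pi$ with this code equals $f_{i_p}^{x_p}\cdots f_{i_1}^{x_1}\pi$. Each $\eta\in L_\pi^\ii$ has a unique code $(\ii,x,0)$, and $\varrho_\ii(\eta)=x$ is its string parameter. The next result transfers the existence of a code to a discrete path on the word $\ii$.

\begin{prop}\label{codes}
Let $\pi$ be dominant, $\lambda=\pi(T)$, $x,d\in\R_+^p$ and $h=d-\sigma(x)$. Then $(\ii,x,d)$ is a code of an element of $L_\pi$ if and only if $\Top h=d$ and $\eps_i(h)\le\lambda_i$ for all $i$.
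\end{prop}
\begin{proof}
Put $c_k=h_k+\lambda_{i_k}$. If $\eta_0=\pi$ and $\eta_k=f_{i_k}^{x_k}\eta_{k-1}\ne{\bf 0}$, then $\kappa\eta_{k-1}=f_{i_k}^{x_k}\kappa\eta_k$ and
$$\eps_{i_k}(\kappa\eta_k)-c_k=\varphi_{i_k}(\eta_{k-1})-x_k-c_k=\eps_{i_k}(\eta_{k-1})-d_k .$$
By (\ref{crit}), the triple is therefore a code of an element of $L_\pi$ exactly when $c\ge0$ and the raising $\PP_{i_1}^{c_1},\dots,\PP_{i_p}^{c_p}$ has masses $x_1,\dots,x_p$ on $\kappa\pi$. The condition $c\ge0$ says that $\eps_i(h)\le\lambda_i$ for all $i$. Assume it, and let $x'$ be the vector of masses of this raising on $\kappa\pi$. As $\sigma$ is injective, it remains to prove that
\begin{equation}\label{key}
h+\sigma(x')=\Top h .
\end{equation}

Before the $k$th step the path ends at $-\lambda+\sum_{l<k}x_l'\alpha_{i_l}$. Hence $x'_k\ge-h_k-\sum_{l<k}a_{i_ki_l}x_l'$, which says that $h+\sigma(x')$ is dominant.

The $\nu$th sampling of $\kappa\pi$ has entries $g_n-\lambda_{j_n}$, where $g_n=\alpha_{j_n}^\vee\pi(T-t_n)\ge0$. When $i_k=j_n$ we have $c_k+(g_n-\lambda_{j_n})=h_k+g_n$. So the masses $x^{(\nu)}$ of the raising on this sampling are the row sums of the array (\ref{array}) for $(h,g)$. Reading this array by columns, we see that $h+\sigma(x^{(\nu)})$ is obtained from $h$ by a raising, with levels $g_n\geq0$. Its top is thus $\Top h$. By lemma \ref{sample} and the continuity of $\Top$, the same holds for $h+\sigma(x')$. This proves (\ref{key}).
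\end{proof}

For $x\in\R^p$, let $m$ be the array (\ref{array}) with $\jj=\ii$, $h=0$ and $g=-\sigma(x)$, and put $\Psi_k(x)=\sum_{k',n\le k}m(k',n)$. Define
\begin{align*}
C_\ii&=\{x\in\R^p;\ \Psi_k(x)\le x_1+\dots+x_k\text{ for }k\le p\},\\
K_\lambda&=\Bigl\{x\in\R^p;\ 0\le x_k\le\alpha_{i_k}^\vee\Bigl(\lambda-\sum_{l<k}x_l\alpha_{i_l}\Bigr)\text{ for }k\le p\Bigr\}.
\end{align*}

\begin{theorem}\label{cone}
For every word $\ii$, the set $C_\ii$ is a convex polyhedral cone in $\R_+^p$, and
\begin{equation}\label{conetop}
C_\ii=\{x;\ \Top(-\sigma(x))=0\}.
\end{equation}
For every dominant path $\pi$ ending at $\lambda$, the map $\varrho_\ii$ is a homeomorphism from $L_\pi^\ii$ onto the convex polytope $C_\ii\cap K_\lambda$.
\end{theorem}
\begin{proof}
By theorem \ref{convex}, each $\Psi_k$ is a maximum of finitely many linear forms. So $C_\ii$ is a convex polyhedral cone.

Write $\Top(-\sigma(x))=\sigma(z-x)$, where $z\ge0$ is the sum of the mass vectors of a raising to the top. Lemma \ref{finite}, applied to the first $k$ entries, gives $\Psi_k(x)=z_1+\dots+z_k$. If $z=x$, it follows that $x\in C_\ii$ and $x\ge0$. Conversely let $x\in C_\ii$, and suppose that $z_l=x_l$ for $l<k$. The $k$th inequality gives $z_k\le x_k$, while the dominance of the top gives $z_k-x_k\ge0$. Hence $z=x$, which proves (\ref{conetop}).

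Proposition \ref{codes} with $d=0$ now identifies the image of $\varrho_\ii$. This map is continuous, and so is its inverse $x\mapsto\bar f_{i_p}^{\,x_p}\cdots\bar f_{i_1}^{\,x_1}\pi$.
\end{proof}

\subsection{The crystallographic case}
Let $(a_{ij})$ be any generalized Cartan matrix with integer entries, and let $J=(\dots,j_2,j_1)$ contain each letter infinitely often. Kashiwara's realization $B_J(\infty)$ is the set of finitely supported integer sequences $(\dots,x_2,x_1)$ which some product of the raising operators $\tilde e_i$ sends to $0$. Here $\tilde e_i$ subtracts $1$ at the largest index $n$ with $j_n=i$ which maximizes $x_n+\sum_{l>n}a_{ij_l}x_l$, if this maximum is positive, and vanishes otherwise \cite{nz}.

\begin{cor}\label{km}
The elements of $B_J(\infty)$ with $x_n=0$ for $n>p$ are the integer points of $C_{(j_p,\dots,j_1)}$. The set $B_J(\infty)$ is cut out of the lattice by linear inequalities.
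\end{cor}
\begin{proof}
On the integer path $g=-\sigma(x_p,\dots,x_1)$, the operator $\tilde e_i$ is $\PP_i^{\eps_i(g)-1}$, and $\PP_i$ is a power of $\tilde e_i$. The first claim follows from (\ref{conetop}) and lemma \ref{finite}. Raisings ignore an initial zero entry, so each of these cones is the face $x_{p+1}=0$ of the next one. By Farkas' lemma, a linear form which is nonnegative on one cone extends to a form which is nonnegative on the next. Extending every defining inequality indefinitely gives the second claim.
\end{proof}

\section{Kashiwara's involution and tensor products}
When $W$ is infinite there is no Sch\"utzenberger involution. We replace it by an involution which comes from transposing an array.

\subsection{Types}
Two tame paths, each continuous or discrete, have the same \emph{type} if every raising has the same sequence of masses on both. Let $B(\infty)$ be the set of types, and $\one$ the type of the dominant paths. Since $\eps_i$ is the mass of $\PP_i$, the numbers $\eps_i$ and the codes of a path depend only on its type $b$. For a code $(\ii,x,d)$ of $b$, the vector $|b|=\sum x_k\alpha_{i_k}$ depends only on $b$, by corollary \ref{top}.

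\begin{lemma}\label{types}
Two tame paths with a common code have the same type. Every code $(\ii,x,d)$ satisfies $\Top(d-\sigma(x))=d$.
\end{lemma}
\begin{proof}
We claim that every tame path has the type of a continuous path in the coordinate realization. For a continuous path $\eta$, take $(\alpha_i^\vee\eta)_i$.

Let $g$ be discrete. By corollary \ref{top}, the total mass of any raising on $g$ is at most some constant $R$. Take $K\ge R\max|a_{ij}|+\max|g_n|$. Let $\eta$ go straight from $0$ to $(K,\dots,K)$. Then, during successive intervals $J_1,\dots,J_N$, let its coordinate $j_n$ go down to $g_n$ and back to $K$, the others staying fixed. We check by induction that, along any raising, the minimum of $\alpha_{j_n}^\vee\eta$ on $J_n$ remains equal to the current entry $g_n$, and that each function $y$ is zero before $J_1$ and goes from $y_{n-1}$ to $y_n$ on $J_n$.

Consider a step $\PP_i^c$. By the choice of $K$, the current $i$-height is nonnegative outside the $J_n$ with $j_n=i$. This gives the assertion on $y$. If $y_n=y_{n-1}$, the minimum on $J_n$ changes as in (\ref{discP}). Otherwise $j_n=i$ and $y_n=-c-g_n$. On $J_n$ the new height $\alpha_i^\vee\eta+2y$ is at least $-c+y_{n-1}$, with equality at the last time when $y=y_{n-1}$. Since $-c+y_{n-1}=g_n+y_{n-1}+y_n$, the claim is proved.

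By (\ref{concat}), appending a dominant segment does not change the type, and it translates the endpoint of the top. Two types with a common code can thus be realized in modules $L_\pi$ and $L_{\pi'}$ with $\pi(T)=\pi'(T)$. The two paths correspond under the isomorphism of theorem \ref{indep}, so their types agree. The last assertion follows from proposition \ref{codes}.
\end{proof}

\subsection{Transposition}\label{sec-transp}
Let $g'$ be a discrete path on $\jj$. Let $m\ge0$ be supported on the letter $i$, and $y_n=m_1+\dots+m_n$. Then $\PP_i^c(g'-\sigma(m))=g'$ if and only if
\begin{equation}\label{row}
y_{n-1}\le g_n'+c\ \text{ whenever }j_n=i,\text{ with equality if }m_n>0.
\end{equation}
Indeed, the recursion which defines the mass vector reads $m_n=(m_n+y_{n-1}-g_n'-c)^+$. Condition (\ref{row}) amounts to $y_{n-1}=\min(y_n,g_n'+c)$ for $j_n=i$. So $m$ is determined by $g'$, $c$ and the mass $y_N$. In particular, a discrete path is determined by its top and one of its codes.

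Given numbers $G(k,n)$, consider the following condition on an array, with $D$ as in section \ref{sec-array}:
\begin{equation}\label{lcp}
D(k,n)\le G(k,n)\ \text{ whenever }i_k=j_n,\text{ with equality if }m(k,n)>0.
\end{equation}
Let $z^k$ be the sum of the first $k$ rows. If $G(k,n)=c+g_n$ along the $k$th row, then by (\ref{row}) the conditions in this row say that
\begin{equation}\label{rowread}
\PP_{i_k}^c(g-\sigma(z^k))=g-\sigma(z^{k-1}).
\end{equation}
The symmetric statement holds for columns.

\begin{lemma}\label{dual}
Let $x,d\in\R_+^p$ and $z,g\in\R_+^N$. The path $g-\sigma(z)$ on $\jj$ has top $g$ and code $(\ii,x,d)$ if and only if the path $d-\sigma(x)$ on $\ii$ has top $d$ and code $(\jj,z,g)$. In this case $\sum x_k\alpha_{i_k}=\sum z_n\alpha_{j_n}$.
\end{lemma}
\begin{proof}
Both statements say that some array with row sums $x$ and column sums $z$ satisfies (\ref{lcp}) for $G(k,n)=d_k+g_n$.
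\end{proof}

\begin{theorem}\label{star}
Let $(\ii,x,d)$ be a code of $b\in B(\infty)$. The type $b^*$ of $d-\sigma(x)$ depends only on $b$. One has $b^{**}=b$ and $|b^*|=|b|$. Taking types identifies $B(\lambda)$ with
$$\{b\in B(\infty);\ \eps_i(b^*)\le\lambda_i\text{ for all }i\}.$$
\end{theorem}
\begin{proof}
Let $(\ii',x',d')$ be another code of $b$. The paths $h=d-\sigma(x)$ and $h'=d'-\sigma(x')$ have tops $d$ and $d'$, by lemma \ref{types}. Any raising can be prolonged until it makes both dominant. It then gives codes $(\jj,z,g)$ of $h$ and $(\jj,z',g)$ of $h'$. By lemmas \ref{dual} and \ref{types}, both $g-\sigma(z)$ and $g-\sigma(z')$ have top $g$ and type $b$. Having the same top and the same codes, they are equal. So $z=z'$, and $h,h'$ have the same type.

As $(\jj,z,g)$ is a code of $b^*$ and $g-\sigma(z)$ has type $b$, we get $b^{**}=b$ and $|b^*|=|b|$. The last assertion is proposition \ref{codes}, together with lemma \ref{types}.
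\end{proof}

\begin{cor}\label{reverse}
If $b$ has a code $(\ii,x,0)$, there is a unique discrete path of type $b$ and top $0$ on the word $(i_p,\dots,i_1)$. It depends continuously on $x$.
\end{cor}
\begin{proof}
By lemma \ref{finite}, the path $-\sigma(x)$ has a code $((i_p,\dots,i_1),z,0)$, with $z$ continuous in $x$. Its top is $0$, so by lemmas \ref{dual} and \ref{types} we can take $-\sigma(z)$. Uniqueness was noted after (\ref{row}).
\end{proof}

Every type has such a code, by corollary \ref{top}.

\subsection{The Littlewood-Richardson rule and the commutor}
For $\lambda,\mu\in\bar C$ let
$$\Omega(\lambda,\mu)=\{b\in B(\infty);\ \eps_i(b)\le\lambda_i\text{ and }\eps_i(b^*)\le\mu_i\text{ for all }i\}.$$

\begin{theorem}\label{LR}
(i) The crystal $B(\lambda)\otimes B(\mu)$ is the disjoint union of the crystals $\FF(\one\otimes b)\simeq B(\lambda+\mu-|b|)$, $b\in\Omega(\lambda,\mu)$.

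(ii) There is a unique isomorphism $\tau:B(\lambda)\otimes B(\mu)\to B(\mu)\otimes B(\lambda)$ such that $\tau(\one\otimes b)=\one\otimes b^*$ for all $b\in\Omega(\lambda,\mu)$.

(iii) Extend $\tau$, component by component, to disjoint unions $A,B,C$ of crystals of the family. Then $\tau_{B,A}\tau_{A,B}=id$ and
$$\tau_{B\otimes A,C}\circ(\tau_{A,B}\otimes id)=\tau_{A,C\otimes B}\circ(id\otimes\tau_{B,C}).$$
Thus these crystals form a coboundary category.
\end{theorem}
\begin{proof}
The point in (i) is that each $\eta_1\star\eta_2$, with $\eta_1\in B(\lambda)$ and $\eta_2\in B(\mu)$, is tame. By (\ref{concat}), some product of the $\PP_i$ takes it to $\pi_\lambda\star\eta$ with $\eta\in B(\mu)$. Moreover $\PP_i(\pi_\lambda\star\eta)=\pi_\lambda\star\PP_i^{\lambda_i}\eta$. The path $\eta$ has the type of a discrete path. By lemma \ref{finite}, finitely many further steps give $\eps_i(\eta)\le\lambda_i$ for all $i$, which means that $\pi_\lambda\star\eta$ is dominant. By theorem \ref{star}, the dominant elements are indexed by $\Omega(\lambda,\mu)$. So (i) follows from theorems \ref{dem} and \ref{indep}.

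The involution $*$ maps $\Omega(\lambda,\mu)$ onto $\Omega(\mu,\lambda)$ and preserves $|b|$. This gives (ii) and the first identity in (iii). The second one is proved in the appendix.
\end{proof}

\section{The Duistermaat-Heckman measure}
\subsection{}
For a word $\ii$ and $\lambda\in\bar C$, let $m_\ii^\lambda$ be the image of the Lebesgue measure of $\R^p$, restricted to $C_\ii\cap K_\lambda$, under the weight map $x\mapsto\lambda-\sum x_k\alpha_{i_k}$. For an entire function $F$ on $V^\vee$, let
$$\partial_iF(\xi)=\frac{F(\xi)-F(\xi\circ s_i)}{\xi(\alpha_i)}.$$
The following result is a continuous form of Demazure's character formula.

\begin{theorem}\label{DH}
For every word $\ii$ and every $\lambda\in\bar C$,
$$\int_Ve^{\xi(v)}\,m_\ii^\lambda(dv)=\partial_{i_p}\cdots\partial_{i_1}e^{\xi(\lambda)} .$$
\end{theorem}

For the longest element of a finite Coxeter group, the right side is, up to normalization, the alternating sum of \cite[Theorem 5.5]{bbo2}. In general, the pairs $(\lambda,x)$ with $\lambda\in\bar C$ and $x\in C_\ii\cap K_\lambda$ form a convex cone. By the Brunn-Minkowski inequality, the measure $m_\ii^\lambda$ is therefore log-concave, and the $p$th root of its total mass is concave on $\bar C$.

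\subsection{Proof of theorem \ref{DH}}
Fix a word $\jj$ of length $N$ and a letter $j$. For $j_n=j$, let $U_n$ be the set of discrete paths whose first negative entry with letter $j$ is the $n$th. Let $Z_n$ be the set of discrete paths with $\eps_j=0$ whose last zero entry with letter $j$ is the $n$th. We give $Z_n$ the Lebesgue measure of the other $N-1$ entries.

\begin{lemma}\label{jac}
The map $\Phi:g\mapsto(\PP_jg,\eps_j(g))$ is a measure preserving bijection from $U_n$ onto $Z_n\times(0,\infty)$.
\end{lemma}
\begin{proof}
Let $g\in U_n$ and $g'=\PP_jg$. Then $g_n'=0$, and $g'_l\ge y_{l-1}>0$ for $l>n$ with $j_l=j$. So $g'\in Z_n$. Conversely, given $g'\in Z_n$ and $y_N=r>0$, the backward recursion following (\ref{row}) ends with $y_0=0$, and it produces the unique preimage.

Consider the region where $y$ increases exactly at $n=n_1<\dots<n_q$. There $y_{n_a}=-g_{n_a}$. Hence $g'_{n_{a+1}}=-g_{n_a}$ for $a<q$, and $r=-g_{n_q}$. For each index $l$ outside $\{n_1,\dots,n_q\}$, the difference $g_l'-g_l$ is a linear function of the $g_{n_a}$. So $\Phi$ is linear with determinant $\pm1$ on each of these finitely many regions.
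\end{proof}

Let $\pi=\pi_\lambda$. For $\eta\in L_\pi^\ii$, let $g(\eta)\in\R^p$ be the discrete path of corollary \ref{reverse}. This is a continuous injection of the compact set $L_\pi^\ii$. Let $\nu_\ii$ be the pullback of Lebesgue measure, and write $\ii j$ for the word $\ii$ followed by $j$. We prove two facts.

\medskip
(a) \emph{The image under $wt$ of the restriction of $\nu_\ii$ to $\{\eps_j>0\}$ is invariant under $s_j$.}

For each $n$, the map $\Phi$ sends the paths $g(\eta)\in U_n$ onto the pairs $(g(\eta'),r)$ such that
$$\eta'\in L_\pi^\ii,\qquad g(\eta')\in Z_n,\qquad 0<r\le\alpha_j^\vee\eta'(T),$$
and the correspondence is $\eta=f_j^r\eta'$. In one direction, $\eta'=\PP_j\eta$ is in $L_\pi^\ii$ by theorem \ref{dem}, and $g(\eta')=\PP_jg(\eta)$ by uniqueness. In the other, $\Phi^{-1}(g(\eta'),r)$ has top $0$ and shares a code with $\eta=f_j^r\eta'$, hence has its type. By lemma \ref{finite}, $\PP_\ii$ makes it dominant. So $\eta\in L_\pi^\ii$, and this path is $g(\eta)$. By lemma \ref{jac}, the measure in (a) is thus a mixture of uniform measures on the segments $[\eta'(T),s_j\eta'(T)]$.

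\medskip
(b) \emph{The map $\eta\mapsto(\PP_j\eta,\eps_j(\eta))$ sends $\nu_{\ii j}$ to the restriction of $\nu_\ii(d\eta')\,dr$ to the set where $\eps_j(\eta')=0$ and $0\le r\le\alpha_j^\vee\eta'(T)$.}

For $\eta\in L_\pi^{\ii j}$, the path $g(\eta)$ lives on $(j,i_p,\dots,i_1)$. Its first entry is nonpositive, because its top is $0$. Outside a null set it therefore lies in $U_1$. As in (a), $\Phi$ sends these paths onto the pairs $((0,g(\eta')),r)$ with $\eta'\in L_\pi^\ii$, $(0,g(\eta'))\in Z_1$ and $0<r\le\alpha_j^\vee\eta'(T)$. The middle condition says that the entries of $g(\eta')$ with letter $j$ are positive. Up to a null set, this is the condition $\eps_j(\eta')=0$. Lemma \ref{jac} gives (b).

\medskip
By the definition of the string parameters, their Lebesgue measure obeys the same recursion (b). It is therefore equal to $\nu_\ii$. Let $F_\ii(\xi)=\int e^{\xi(\eta(T))}\nu_\ii(d\eta)$. Since $\int_0^{\mu_j}e^{\xi(\mu-r\alpha_j)}dr=\partial_je^{\xi(\mu)}$, fact (b) gives
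$$F_{\ii j}=\partial_j\int_{\{\eps_j=0\}}e^{\xi(\eta(T))}\,\nu_\ii(d\eta).$$
By (a), $\partial_j$ annihilates the integral over $\{\eps_j>0\}$. Hence $F_{\ii j}=\partial_jF_\ii$. For the empty word $F=e^{\xi(\lambda)}$, and the theorem follows. \qed

\section{Appendix}
We prove the second identity of theorem \ref{LR} (iii). Both sides are crystal isomorphisms, so it is enough to compare them on a dominant element $\one\otimes b_1\otimes b_2$ of $B(\lambda)\otimes B(\mu)\otimes B(\nu)$. Let $b_3$ be the type of $b_1\otimes b_2$, and let $\one\otimes b_4$ be its top. The right side gives $\one\otimes b_4^*\otimes b_3^*$. The left side gives $\one\otimes b$, where $b\in B(\mu)\otimes B(\lambda)$ has type $b_2^*$ and top $\one\otimes b_1^*$. We must therefore show that
\begin{equation}\label{goal}
b_4^*\otimes b_3^*\ \text{ has type }b_2^*\text{ and top }\one\otimes b_1^*.
\end{equation}

On a word $\jj'\jj''$ with two parts, let $\bar\mu$ be the discrete path with entries $0$ on $\jj'$ and $\mu_{j_n}$ on $\jj''$. Say that $\bar\mu-\sigma(z',z'')$ \emph{represents} $b'\otimes b''$, where $b'\in B(\mu)$, if $-\sigma(z')$ and $-\sigma(z'')$ have top $0$ and types $b'$ and $b''$. The first part of this path is $-\sigma(z')$. The second is $-\sigma(z'')$, shifted by $\alpha_{j_n}^\vee(\mu-|b'|)$. So $\PP_i^c$ acts on the two parts by the rule (\ref{concat}). Consequently raisings preserve the relation of representing, and the path has the type of $b'\otimes b''$.

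By corollary \ref{reverse}, we can represent $b_1\otimes b_2$ by some $H=\bar\mu-\sigma(z',z'')$. Then $\Top H=\bar\mu-\sigma(0,u)$, where $-\sigma(u)$ has top $0$ and type $b_4$. Choose a code $(\ii'',x'',0)$ of $H$, and a code $(\ii',x',0)$ of $-\sigma(0,u)$. The mass vectors of these two raisings are the rows of an array on the words $\ii'\ii''$ and $\jj'\jj''$. Its row sums are $(x',x'')$, its column sums are $(z',z'')$, and it vanishes on $\ii'\times\jj'$. By (\ref{rowread}), it satisfies (\ref{lcp}) with $G(k,n)=\mu_{i_k}$ on $\ii''\times\jj''$ and $G=0$ elsewhere.

This description is symmetric, so we may read the array by columns. Let $(0,v)$ be the sum of the columns in $\jj'$. These columns show that $-\sigma(v)$ has top $0$ and code $(\jj',z',0)$. The other columns show that $\PP_{\jj''}$ takes $H'=\bar\mu-\sigma(x',x'')$ to $\bar\mu-\sigma(0,v)$, with masses $z''$.

By lemma \ref{dual}, $(\jj',z',0)$ and $(\jj'',z'',0)$ are codes of $b_1^*$ and $b_2^*$. Hence $\bar\mu-\sigma(0,v)$ represents $\one\otimes b_1^*$, which is dominant because $b_1\in B(\mu)$. It follows that $H'$ has the code $(\jj'',z'',0)$, and so the type $b_2^*$. Finally $H'$ represents $b_4^*\otimes b_3^*$, by the definition of $*$. This proves (\ref{goal}). \qed

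\end{document}
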